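\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A Maximum Principle and Injectivity]{A Maximum Principle and Injectivity of Quasiregular Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Iwaniec, Kovalev and Onninen that a nonconstant planar quasiregular mapping with $\re f_z\ge0$ is a local homeomorphism. It consists of an integration by parts and a crossing argument for four paths.
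\end{abstract}

\maketitle

\section{Introduction}

Near a branch point, the derivative of a holomorphic function takes values of every argument. Hence a nonconstant holomorphic function with $\re f'\ge0$ cannot branch. This reasoning is not available for quasiregular mappings, whose derivatives are only measurable. Recall that a continuous mapping $f\in W^{1,2}_{\rm loc}(\Omega)$ of a domain $\Omega\subset\C$ into $\C$ is \emph{$K$-quasiregular}, $K\ge1$, if
\[
\norm{Df}^2\le KJ_f\qquad\text{a.e. in }\Omega,
\]
where $\norm{Df}$ is the operator norm and $J_f=\det Df$. Equivalently, $\abs{f_{\bar z}}\le k\abs{f_z}$ with $k=(K-1)/(K+1)$. Iwaniec, Kovalev and Onninen showed that the conclusion nevertheless survives. The purpose of this note is to give a simpler proof of their main result~\cite[Theorem 1.1]{IKO}.

\begin{theorem}\label{local}
Every nonconstant quasiregular mapping $f\colon\Omega\to\C$ with $\re f_z\ge0$ a.e. is a local homeomorphism.
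\end{theorem}

The proof in~\cite{IKO} studies the integral curves of the continuous vector field $f+\lambda z$, $\lambda>0$. It excludes elliptic sectors by Stokes' theorem, applies Brouwer's index formula from the Poincar\'e--Bendixson theory, and lets $\lambda\to0$ with the help of a Hurwitz theorem for local homeomorphisms. The simplest earlier proof known to us is that of Kovalev and Onninen~\cite{KO}, which uses an idea of Kirchheim and Sz\'ekelyhidi~\cite{KS}; see also~\cite{KOR}. There one bounds the stretching of $f+\lambda z$ from below at every point, deduces that the local index is locally constant in $\lambda>0$, finds the index for large $\lambda$, and again finishes with a Hurwitz theorem. That method works in all dimensions.

Our argument is planar and deals with $f$ alone. It needs no integral curves, deformation, stretching estimate or convergence theorem. Write $z=x+iy$ and $f=u+iv$, so that $2\re f_z=u_x+v_y$. The starting point is that the product $yv$ obeys a maximum principle. For smooth $f$ the reason is plain: at a positive maximum of $yv$ we would have $v_x=0$ and $v_y<0$, which is incompatible with $J_f\ge0$ and $u_x+v_y\ge0$. Lemma~\ref{maxp} proves the principle for Sobolev mappings and allows $y$ to be slightly bent. It follows that each sector at a branch point in which $v>0$ is joined to the upper half of a surrounding circle, and each sector in which $v<0$ to the lower half. Four alternating sectors cannot be joined in this way.

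The last step is modelled on Kneser's proof of the Rad\'o--Kneser--Choquet theorem~\cite{Kn}, \cite[Chapter 3]{Du}. The link between real eigenvalues of $Df$ and tangencies of level curves with lines is familiar from work on the Markus--Yamabe problem, for instance~\cite{FGR}. Integrating $\re f_z$ over a suitable region is already a step in~\cite{IKO}. We have not found Lemma~\ref{maxp} in the literature.

The only result on quasiregular mappings used for Theorem~\ref{local} is the Stoilow factorization~\cite[\S5.5]{AIM}: $f=H\circ\chi$, where $\chi$ is a quasiconformal homeomorphism of $\Omega$ and $H$ is holomorphic in $\chi(\Omega)$. Thus a nonconstant $f$ is open, and near any $z_0\in\Omega$ it has the form
\begin{equation}\label{stoilow}
f=f(z_0)+h^m,
\end{equation}
where $m\ge1$ is an integer and $h$ is a homeomorphism of a neighborhood of $z_0$ onto a neighborhood of $h(z_0)=0$.

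We also recover the two global results of~\cite{IKO}.

\begin{theorem}\label{convex}
On a convex domain, every nonconstant quasiregular mapping with $\re f_z=0$ a.e. is a homeomorphism onto its image.
\end{theorem}

\begin{theorem}\label{entire}
Every nonconstant quasiregular mapping $f\colon\C\to\C$ with $\re f_z\ge0$ a.e. is a homeomorphism.
\end{theorem}

Theorem~\ref{convex} is a second application of Lemma~\ref{maxp}. Theorem~\ref{entire} is deduced from Theorem~\ref{local} as in~\cite{KO}, and we claim no novelty for that deduction. Section~\ref{last} explains why $y$ has to be bent, and shows that the method also gives the sharp planar form of Theorem~\ref{local} found in~\cite{KO}.

\section{Proof of Theorem~\ref{local}}\label{main}

\begin{lemma}\label{maxp}
Let $f=u+iv$ be $K$-quasiregular in $\Omega$ with $u_x+v_y\ge0$ a.e., and let $G\Subset\Omega$ be open. Let $\psi$ be a smooth real function on $\C$ such that
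\begin{equation}\label{slope}
\abs{\nabla\psi-(0,1)}\le\frac1{2K}\qquad\text{in }G.
\end{equation}
If $\psi v=0$ on $\partial G$, then $\psi v\le0$ in $G$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $G$ by $G\cap\{\psi v>0\}$, we may assume that $G$ is nonempty and $\psi v>0$ in $G$. The functions $\xi=\psi v^2$ and $\eta=\psi^2v$ belong to $W^{1,2}(G)\cap C(\overline G)$ and vanish on $\partial G$, so they lie in $W^{1,2}_0(G)$. Hence $\xi_y$ and $u_x\eta_y-u_y\eta_x$ have integral zero over $G$, as they do when $\xi,\eta\in C_0^\infty(G)$. Adding the two integrals gives
\begin{equation}\label{identity}
\iint_G\left(\psi_yv^2+2\psi v\,T+\psi^2J_f\right)=0,
\qquad T:=v_y+u_x\psi_y-u_y\psi_x .
\end{equation}
By~\eqref{slope} we have $\psi_y\ge1/2$ and, since $\abs{\nabla u}^2\le KJ_f$,
\[
T=(u_x+v_y)+u_x(\psi_y-1)-u_y\psi_x\ge-\frac{\abs{\nabla u}}{2K}\ge-\frac12\sqrt{J_f}.
\]
Therefore the integrand in~\eqref{identity} is a.e. at least
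\[
\frac{v^2}2-\psi v\sqrt{J_f}+\psi^2J_f=\frac{v^2}4+\Big(\frac v2-\psi\sqrt{J_f}\Big)^2>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that~\eqref{stoilow} holds at some point with $m\ge2$. Translations and dilations preserve the hypotheses. We may thus assume that $\Omega$ contains the closed unit disk $\overline\D$, that $h(0)=0$, and that $f=h^m$ in a neighborhood of $\overline\D$. For $j=0,1,2,3$ put
\begin{align*}
S_j&=\Big\{z\in\overline\D\setminus\{0\}\colon \frac{j\pi}m<\arg h(z)<\frac{(j+1)\pi}m\Big\},\\
\psi_j(z)&=y+(-1)^j\,\frac{1-\abs z^2}{4K}.
\end{align*}
The four sets $S_j$ are disjoint because $m\ge2$. Each is a relatively open and closed part of $\overline\D\cap\{v\ne0\}$, and $v$ has the sign $(-1)^j$ on it. The function $\psi_j$ satisfies~\eqref{slope} in $\D$, has the sign $(-1)^j$ at the origin, and equals $y$ on $\partial\D$.

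Start a path $\gamma_j$ at the origin, along the preimage under $h$ of the bisecting ray $\arg\zeta=(j+\frac12)\pi/m$. The path immediately enters a component of the open set $\{z\in\Omega\colon\psi_jv>0\}$. By Lemma~\ref{maxp} this component is not contained in $\D$. So we can continue $\gamma_j$ inside the component until it first meets $\partial\D$, at a point $p_j$. Neither $v$ nor $\psi_j$ vanishes on $\gamma_j\setminus\{0\}$. Consequently $\gamma_j\setminus\{0\}\subset S_j$, and $\im p_j=\psi_j(p_j)$ has the sign $(-1)^j$.

Join $p_0$ to $p_2$ along the open upper semicircle. Together with $\gamma_0$ and $\gamma_2$, this arc forms a closed curve $\Gamma$. Join $p_1$ to $p_3$ along the open lower semicircle. Together with $\gamma_1\setminus\{0\}$ and $\gamma_3\setminus\{0\}$, this arc forms a connected set $E$ disjoint from $\Gamma$. Hence the winding number of $h(\Gamma)$ is constant on $h(E)$.

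On the other hand, in a small disk about $0$ the curve $h(\Gamma)$ consists of the two radii with arguments $\pi/(2m)$ and $5\pi/(2m)$, each traversed once. Its winding numbers in the two sectors between these radii therefore differ by one. The set $h(E)$ meets both sectors, along the radii with arguments $3\pi/(2m)$ and $7\pi/(2m)$. This contradiction shows that $m=1$ at every point.
\end{proof}

\section{Proof of Theorem~\ref{convex}}

When $\re f_z=0$, Lemma~\ref{maxp} applies to both $f-ic$ and $ic-f$ for every real $c$. Thus, if $G\Subset\Omega$ is open and $\psi$ satisfies~\eqref{slope}, then
\begin{equation}\label{twosided}
\psi\cdot(v-c)=0\ \text{ on }\partial G\quad\Longrightarrow\quad\psi\cdot(v-c)=0\ \text{ in }G.
\end{equation}

We claim that $v$ is injective on every horizontal segment in $\Omega$. Suppose that this fails on a segment, which we may take to be real. Then the restriction of $v$ to the segment has a local extremum at an interior point $x_0$. Hence there are real $a<b$, arbitrarily close to $x_0$, with $v(a)=v(b)=:c$. By Theorem~\ref{local}, $f$ is injective in an open square $Q\Subset\Omega$ centered at $x_0$, with sides parallel to the axes. If $a$ and $b$ are close enough to $x_0$, then $f(Q)$ contains the horizontal segment $[f(a),f(b)]$. Its preimage in $Q$ is a simple arc $\gamma$ from $a$ to $b$ on which $v=c$.

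Put $\psi=y-\epsilon(x-a)(x-b)$. For all small $\epsilon>0$, condition~\eqref{slope} holds in $Q$, and the parabola $P=\{\psi=0\}$ meets $Q$ in a single arc through $a$ and $b$. The inclusion $\gamma\subset P$ holds for at most one $\epsilon$, and we choose another value. A component of $\gamma\setminus P$ and an arc of $P$ then bound a Jordan domain $G\subset Q$. By~\eqref{twosided}, $v=c$ in the nonempty open set $G\setminus P$. This is impossible because $f$ is open, and the claim follows.

The mappings $e^{-i\theta}f(e^{i\theta}z)$ satisfy the same hypotheses as $f$, so $f$ is injective on every segment in $\Omega$. Since $\Omega$ is convex, $f$ is injective. Being open, it is a homeomorphism onto its image.\qed

\section{Proof of Theorem~\ref{entire}}

We follow~\cite{KO} and use two classical facts.
\begin{itemize}
\item A local homeomorphism $F\colon\C\to\C$ is a homeomorphism onto $\C$ if there is $c>0$ such that $\liminf_{z\to a}\abs{F(z)-F(a)}/\abs{z-a}\ge c$ for all $a\in\C$ \cite[p.~87]{Jo}.
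\item A locally uniform limit of $K$-quasiconformal homeomorphisms of $\C$ is either constant or a $K$-quasiconformal homeomorphism of $\C$ \cite[II.5]{LV}.
\end{itemize}

Let $f$ be $K$-quasiregular, and set $F=f+\lambda z$ with $\lambda>0$. Then $\re F_z>0$, $\abs{F_z}^2\ge\abs{f_z}^2+\lambda^2$ and $F_{\bar z}=f_{\bar z}$. So $F$ is $K$-quasiregular with $J_F\ge\lambda^2$, and it is a local homeomorphism by Theorem~\ref{local}. Each local inverse $g$ is $K$-quasiconformal and satisfies $\norm{Dg}^2\le KJ_g\le K/\lambda^2$ a.e. Hence $g$ is $\sqrt K/\lambda$-Lipschitz on every disk in its domain, and the first fact applies to $F$ with $c=\lambda/\sqrt K$. Letting $\lambda\to0$ and using the second fact, we conclude that $f$ is a homeomorphism.\qed

\section{An example and a refinement}\label{last}

The proof in Section~\ref{main} could not be carried out with the functions $\psi=y-a$ alone.

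\begin{example}
The branched mapping $f(z)=z^2$ satisfies the conclusion of Lemma~\ref{maxp} for $\psi=y-a$ and every real $a$. Indeed, $\psi v=2xy(y-a)$ is linear on each horizontal line. If it vanishes on the boundary of a bounded open set, then it vanishes throughout that set.
\end{example}

On the other hand, the proof does not use the full strength of the inequality $\re f_z\ge0$.

\begin{remark}
Theorem~\ref{local} remains valid if $\re f_z\ge-\kappa\sqrt{J_f}$ a.e. for some $0\le\kappa<1$. To see this, replace $1/(2K)$ in~\eqref{slope} by $\delta>0$, and take $\xi=(\psi v)^pv$ and $\eta=(\psi v)^p\psi$ with an integer $p\ge1$. In place of~\eqref{identity} we obtain
\[
\iint_G(\psi v)^{p-1}\Big(\psi_yv^2+\frac{p+1}p\,\psi v\,T+\psi^2J_f\Big)=0,
\]
where now $T\ge-(2\kappa+\delta\sqrt K)\sqrt{J_f}$. By completing the square, the expression in the large parentheses is at least
\[
\Big[1-\delta-\Big(\frac{p+1}{2p}\Big)^2\big(2\kappa+\delta\sqrt K\big)^2\Big]v^2 .
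\]
This is positive when $p$ is large and $\delta$ is small. The rest of Section~\ref{main} applies with $\psi_j=y+(-1)^j\delta(1-\abs z^2)/2$.

Since $J_f\ge(1-k^2)\abs{f_z}^2$, this covers the condition $\re f_z\ge-\tau\abs{f_z}$ with $\tau<\sqrt{1-k^2}$. Kovalev and Onninen~\cite{KO} proved local injectivity under that condition and showed that the bound on $\tau$ is sharp.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AIM}
K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, Princeton, NJ, 2009.

\bibitem{Du}
P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, Cambridge, 2004.

\bibitem{FGR}
A. Fernandes, C. Gutierrez and R. Rabanal, \emph{Global asymptotic stability for differentiable vector fields of $\mathbb R^2$}, J. Differential Equations \textbf{206} (2004), 470--482.

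\bibitem{IKO}
T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{On injectivity of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1783--1791; arXiv:0810.3959.

\bibitem{Jo}
F. John, \emph{On quasi-isometric mappings. I}, Comm. Pure Appl. Math. \textbf{21} (1968), 77--110.

\bibitem{KS}
B. Kirchheim and L. Sz\'ekelyhidi, Jr., \emph{On the gradient set of Lipschitz maps}, J. Reine Angew. Math. \textbf{625} (2008), 215--229.

\bibitem{Kn}
H. Kneser, \emph{L\"osung der Aufgabe 41}, Jahresber. Deutsch. Math.-Verein. \textbf{35} (1926), 123--124.

\bibitem{KO}
L. V. Kovalev and J. Onninen, \emph{On invertibility of Sobolev mappings}, J. Reine Angew. Math. \textbf{656} (2011), 1--16; arXiv:0812.2350.

\bibitem{KOR}
L. V. Kovalev, J. Onninen and K. Rajala, \emph{Invertibility of Sobolev mappings under minimal hypotheses}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 517--528.

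\bibitem{LV}
O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer-Verlag, New York, 1973.

\end{thebibliography}

\end{document}
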